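\documentclass[a4paper,oneside]{article}
\usepackage{lmodern,amssymb,amsthm,amsmath}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sl}{Sl}

\begin{document}

\title{Direct Factors of Half-Synchronized Subshifts:\\ A Sharp Criterion and Unique Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We strengthen Kopra's criterion for direct primeness of half-synchronized subshifts to an entropy condition on the Fischer graph with optimal constants. We show that products of subshifts satisfying his original condition factor uniquely if their Fischer graphs are aperiodic and have a fixed point at infinity, and that the last assumption is needed. As applications, products of Dyck shifts factor uniquely, and all beta-shifts and $S$-gap shifts that are not of finite type are direct prime. Finally we consider Kopra's problem of a complete characterization. The unlabeled Fischer graph does not determine direct primeness, the general problem is $\Pi^0_2$-complete, and its sofic case is at least as hard as the conjugacy problem for irreducible shifts of finite type.
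\end{abstract}

\noindent\textbf{Keywords:} half-synchronized subshifts, Fischer graphs, direct factorizations, unique factorization, undecidability

\section{Introduction}

A subshift is trivial if it has one point, and it is direct prime if it is not conjugate to a product of two nontrivial subshifts. Two basic questions are how to recognize direct prime subshifts, and whether a product of them determines its factors.

Lind~\cite{Lind84} studied both questions for subshifts of finite type (SFTs) by means of entropies and zeta functions. Meyerovitch~\cite{Mey17} proved that the $n$-Dyck shift is direct prime when $n$ is a prime number, and Kopra~\cite{Kop20} proved that non-sofic beta-shifts are direct prime. The work closest to ours is Kopra's paper~\cite{Kop23}. Its main theorem says that a non-sofic half-synchronized subshift with a fixed point is direct prime if its Fischer graph has no strictly proximal pair of eventually geodesic paths. This covers all Dyck shifts. He asks for a complete characterization in terms of the Fischer graph, and for criteria that apply to sofic shifts (Problems~7.1 and~7.2 there).

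We keep Kopra's idea of pairing a geodesic in one factor with an arbitrary path in the other, but we measure the freedom that this leaves. To a path $x$ we attach the growth rate $b(x)$ of the number of ways to reroute $x$ inside a distant window. We call $x$ wide if the rerouted paths spread over unboundedly many vertices. Kopra's hypothesis forces every eventually geodesic path to have $b(x)=0$ and not to be wide. Theorem~\ref{crit} needs only that $\inf b=0$, and that the \emph{wide} eventually geodesic paths have $b(x)$ less than \emph{half} the entropy of the graph. Neither bound can be relaxed. Theorem~\ref{derivedCrit} is a companion criterion that also applies to sofic shifts.

Under Kopra's own hypothesis much more than primeness holds. Theorem~\ref{unique} describes all direct factorizations of a product of such subshifts with aperiodic Fischer graphs. It gives unique factorization when each factor has a fixed point at infinity, and Theorem~\ref{nonunique} shows that uniqueness can fail otherwise. In Section~\ref{classes} we apply these results to Dyck shifts, $S$-gap shifts and beta-shifts. In particular we settle the strictly sofic case of the problem of characterizing direct prime beta-shifts from~\cite{Kop20}, for which a partial result appears in~\cite{Kop21}.

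One would most like a condition on the Fischer graph that is both necessary and sufficient. The criteria of~\cite{Kop23} and Theorem~\ref{crit} use the graph without its labels, and we show in Theorem~\ref{family} that no such condition exists, even for mixing synchronized subshifts. With labels the problem is $\Pi^0_2$-complete (Corollary~\ref{complete}). We do not obtain an effective characterization for sofic shifts. Theorem~\ref{williams} shows that one would decide conjugacy of irreducible SFTs, which is a long-standing open problem (see~\cite{Jea26}).

\section{Preliminaries}

We follow the notation of~\cite{Kop23} and refer to~\cite{LM95} for symbolic dynamics. Subshifts are nonempty, two-sided and over finite alphabets. The language of $X$ is $L(X)$, its words of length $n$ form $L^n(X)$, and $\Sigma_n=\{0,\dots,n-1\}$. A point has period $p$ if it is fixed by $\sigma^p$. The \emph{follower set} $\omega(u)$ of a word or a left-infinite sequence $u$ consists of the right-infinite sequences that can follow $u$ in $X$.

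A word $w\in L(X)$ is \emph{synchronizing} if $uw,wv\in L(X)$ implies $uwv\in L(X)$. It is \emph{half-synchronizing} if it is a suffix of a left-infinite sequence $x^-$ of $X$ that contains every word of $L(X)$ and satisfies $\omega(x^-)=\omega(w)$. Every word then occurs in $x^-$ infinitely often. A transitive subshift with such a word is \emph{synchronized} or \emph{half-synchronized} respectively. Transitive sofic shifts are synchronized, synchronized shifts are half-synchronized, and these properties are conjugacy invariant~\cite{FF92}.

If $X$ is half-synchronized with half-synchronizing word $w$, its \emph{Fischer graph} $\F_X$ has the vertices $\omega(wu)$, where $wu\in L(X)$, and an edge labeled $a$ from $\omega(wu)$ to $\omega(wua)$ whenever $wua\in L(X)$. This graph is strongly connected and independent of $w$, the labels of its finite paths form $L(X)$, and it is finite exactly when $X$ is sofic~\cite{FF92,Kop23}. It is \emph{right-resolving}: edges leaving a vertex have distinct labels. In particular out-degrees are finite and periodic points are dense in $X$. We write $P(\G)$ for the set of bi-infinite paths on a graph $\G$, $\lambda$ for the labeling, and $v_i(x)$ for the initial vertex of the edge $x[i]$.

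The \emph{period} $p$ of a strongly connected graph $\G$ is the greatest common divisor of its cycle lengths, and $\G$ is \emph{aperiodic} if $p=1$. The paths from one vertex to another have lengths in a single class modulo $p$, and all large lengths in that class occur. If $c_n$ is the number of closed paths of length $n$ at a fixed vertex, the \emph{Gurevich entropy} $h(\G)$ is the limit of $\frac1n\log c_n$ along the multiples of $p$. It is additive on strongly connected tensor products. If $X$ is infinite, then $\F_X$ is not a single cycle and so $h(\F_X)>0$.

We need two known results.

\begin{theorem}[\cite{FF92}, Theorems~2.11 and~2.12]\label{lift}
A conjugacy $F:X\to Y$ of half-synchronized subshifts lifts to a bijection $\hat F:P(\F_X)\to P(\F_Y)$ such that $\lambda\circ\hat F=F\circ\lambda$ and both $\hat F$ and $\hat F^{-1}$ are sliding block codes.
\end{theorem}

\begin{lemma}[\cite{Kop23}, Lemmas~2.9 and~3.1]\label{prod}
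If $Y\times Z$ is half-synchronized, then so are $Y$ and $Z$, and $\F_{Y\times Z}$ is the tensor product $\F_Y\times\F_Z$.
\end{lemma}

The next two lemmas let us recognize half-synchronized subshifts.

\begin{lemma}\label{prodConv}
If $Y$ and $Z$ are half-synchronized with aperiodic Fischer graphs, then so is $Y\times Z$.
\end{lemma}
\begin{proof}
Let $w\neq\epsilon$ be half-synchronizing for $Y$, as witnessed by $x^-$. Then $x^-$ has a suffix $wuw$, and $\omega(w)=\omega(x^-)\subseteq\omega(wuw)\subseteq\omega(w)$. Thus $uw$ labels a cycle at $\omega(w)$. Let $y^-$ label a left-infinite path ending with this cycle. The follower set of each suffix of $y^-$ contains the terminal vertex $\omega(w)$. Hence $y^-$ and all its suffixes of length at least $|w|$ have follower set $\omega(w)$.

Choose such a cycle also for $Z$. The graph $\F_Y\times\F_Z$ is strongly connected and aperiodic, so $Y\times Z$ is transitive. Take a left-infinite path on this graph that contains every finite path and ends with a pair of equally long powers of the two cycles. Its label witnesses that the label of this pair is half-synchronizing.
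\end{proof}

The subshift \emph{presented} by a labeled graph $\G$ is the closure of $\lambda(P(\G))$.

\begin{lemma}\label{recognize}
Let $\G$ be strongly connected and right-resolving over a finite alphabet. Assume that distinct vertices emit distinct sets of words, and that some symbol $a$ occurs as a label and all edges labeled $a$ end at the same vertex. Then $\G$ presents a synchronized subshift whose Fischer graph is $\G$.
\end{lemma}
\begin{proof}
The language consists of the labels of finite paths, so $a$ is synchronizing. All paths labeled $au$ end at one vertex, and $\omega(au)$ is the set of labels of infinite paths from that vertex. This identifies the two graphs.
\end{proof}

\section{Paths on Canonical Covers}

In this section we attach conjugacy invariants to paths on Fischer graphs. A finite path is \emph{geodesic} if no shorter path, possibly empty, has the same endpoints. A path $x\in P(\F_X)$ is a \emph{ray} if it is eventually geodesic, that is, if all subpaths of some $x[i_0,\infty]$ are geodesic. By K\H{o}nig's lemma an infinite Fischer graph has a ray, and a finite one has none.

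\begin{definition}
For $x\in P(\F_X)$ let $\Var_x(i,j)$ be the finite set of paths $x'\in P(\F_X)$ that agree with $x$ outside the interval $[i,j)$.
\begin{itemize}
\item The \emph{bigon entropy} of $x$ is
\[b(x)=\lim_{n\to\infty}\frac1n\log\,\liminf_{i\to\infty}|\Var_x(i,i+n)|.\]
\item The path $x$ is \emph{wide} if
\[\sup_n\,\liminf_{i\to\infty}\big|\{v_i(x')\mid x'\in\Var_x(i-n,i+n)\}\big|=\infty.\]
\item Let $\U$ be a nonprincipal ultrafilter on $\N$. The \emph{slice} $\Sl_\U(x)\subseteq X$ is the closure of the set of all points $\lim_{i\to\U}\sigma^i(\lambda(x_i))$, where $x_i\in\Var_x(i-n,i+n)$ for some $n$ independent of $i$.
\end{itemize}
\end{definition}

The limit defining $b(x)$ exists, because the inner lower limit is supermultiplicative in $n$ and at most $|L^n(X)|$. A slice is a closed set, but it need not be shift-invariant.

\begin{lemma}\label{invariance}
The lift $\hat F$ of a conjugacy $F:X\to Y$ preserves rays, wide paths and bigon entropy, and $F(\Sl_\U(x))=\Sl_\U(\hat F(x))$.
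\end{lemma}
\begin{proof}
Let $r$ be a radius of both $\hat F$ and $\hat F^{-1}$, and let $y=\hat F(x)$. By symmetry it suffices to prove each statement in one direction.

The claim on rays is in Section~4 of~\cite{Kop23}; here is a direct proof. Suppose that $y[i,j-1]$ can be replaced by a path that is $d>0$ edges shorter, and call the result $y'$. Then $\hat F^{-1}(y')$ agrees with $x$ before coordinate $i-r$ and with $\sigma^d(x)$ from coordinate $j-d+r$ on. So $x[i-r,j+r-1]$ is not geodesic.

The map $\hat F$ sends $\Var_x(i,j)$ injectively into $\Var_y(i-r,j+r)$. This gives $b(x)\leq b(y)$ and $F(\Sl_\U(x))\subseteq\Sl_\U(y)$. Finally let $x'\in\Var_x(i-n,i+n)$ and $y'=\hat F(x')$. The vertex $v_i(x')$ is determined by $y'[i-r,i+r]$, hence by $v_{i-r}(y')$ and $2r+1$ labels. So the number of vertices counted for $x$ at $(i,n)$ is at most a constant times the number counted for $y$ at $(i-r,n+2r)$. Thus $y$ is wide if $x$ is.
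\end{proof}

\begin{lemma}\label{prodPaths}
Let $x=(y,z)$ be a path on $\F_{Y\times Z}=\F_Y\times\F_Z$. Then $b(x)\geq b(y)+b(z)$ and $\Sl_\U(x)=\Sl_\U(y)\times\Sl_\U(z)$, and $x$ is wide if $y$ or $z$ is. Moreover, $x$ is a ray if and only if $y$ or $z$ is a ray.
\end{lemma}
\begin{proof}
The first sentence follows from $\Var_x(i,j)=\Var_y(i,j)\times\Var_z(i,j)$. A shortcut of $x$ projects to shortcuts of $y$ and $z$, so $x$ is a ray if one of them is.

Assume that neither is a ray, and let $p,q$ be the periods of $\F_Y,\F_Z$. Fix $i$ and let $d_n$ be the distance from $v_i(y)$ to $v_{i+n}(y)$. Since $y$ has infinitely many disjoint non-geodesic subpaths to the right of $i$, we have $n-d_n\to\infty$. Also $p$ divides $n-d_n$. For large $n$ there is therefore a cycle of length $n-d_n-pq$ at $v_i(y)$, and hence a path of length $n-pq$ from $v_i(y)$ to $v_{i+n}(y)$. The same holds for $z$, so $x[i,i+n-1]$ is not geodesic.
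\end{proof}

\begin{lemma}\label{bounded}
If $z\in P(\F_Z)$ visits only finitely many vertices, then $b(z)=h(\F_Z)$. If $\F_Z$ is also infinite, then $z$ is wide. If $\F_Z$ is aperiodic, then every slice of $z$ equals $Z$.
\end{lemma}
\begin{proof}
Let $p$ be the period. Join each vertex of $z$ to and from a base vertex by fixed paths. This gives $c_{n-d}\leq|\Var_z(i,i+n)|\leq c_{n+d'}$, where $d,d'$ are bounded and $n-d$, $n+d'$ are multiples of $p$. So $b(z)=h(\F_Z)$.

Call two vertices equivalent if they are joined by a path of length divisible by $p$. If $\F_Z$ is infinite, every class is infinite, because every vertex is within $p$ steps from that class and out-degrees are finite. For each vertex of $z$ choose $N$ equivalent vertices. For large $n$, uniformly in $i$, each vertex chosen for $v_i(z)$ has paths of length exactly $n$ from $v_{i-n}(z)$ and to $v_{i+n}(z)$. As $N$ is arbitrary, $z$ is wide.

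If $p=1$, then in the same way any given path of length $2k+1$ occurs at the coordinates $[i-k,i+k]$ of an element of $\Var_z(i-n,i+n)$, for some $n$ independent of $i$. Hence each slice is dense in $Z$.
\end{proof}

Since $\hat F$ preserves periodic paths and their periods, it follows that the entropy and the period of $\F_X$ are conjugacy invariants. We now give a name to the hypothesis of~\cite{Kop23}.

\begin{definition}
Two paths are \emph{strictly proximal} if they agree on arbitrarily long intervals of $\N$ and differ at arbitrarily large coordinates. A non-sofic half-synchronized subshift is \emph{thin} if no two rays of its Fischer graph are strictly proximal.
\end{definition}

\begin{lemma}\label{thinLemma}
Let $x$ be a ray of a thin subshift. For each $n$ we have $\Var_x(i,i+n)=\{x\}$ for all large $i$. In particular $b(x)=0$, $x$ is not wide, and $\Sl_\U(x)$ is the single point $\lim_{i\to\U}\sigma^i(\lambda(x))$.
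\end{lemma}
\begin{proof}
Otherwise we can alter $x$ on infinitely many intervals of length $n$ in its geodesic part, separated by gaps that tend to infinity. The new path $x'$ is strictly proximal to $x$. It is a ray, because $v_j(x')=v_j(x)$ at the start of the geodesic part and for arbitrarily large $j$.
\end{proof}

The following observation is the argument used in~\cite{Kop23} for $S$-gap shifts and beta-shifts.

\begin{lemma}\label{chain}
Suppose that $\F_X$ has a right-infinite path without repeated vertices such that all edges outside it end in a finite set of vertices. Then $X$ is thin.
\end{lemma}
\begin{proof}
A ray eventually avoids the finite set and so follows the given path. Two rays that agree at a sufficiently large coordinate therefore agree from there on.
\end{proof}

\section{A Sharp Criterion for Direct Primeness}

We first determine the traces that sofic and non-sofic direct factors leave in the Fischer graph.

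\begin{theorem}\label{traces}
Let $X$ be half-synchronized and let $F:X\to Y\times Z$ be a conjugacy.
\begin{enumerate}
\item If neither $Y$ nor $Z$ is sofic, then $\F_X$ has a wide ray $x$ with $b(x)\geq\frac12h(\F_X)$.
\item If $Z$ is sofic, then $b(x)\geq h(\F_Z)$ for every $x\in P(\F_X)$. If moreover $\F_X$ is aperiodic, then $F$ maps every slice onto a set of the form $Y'\times Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas~\ref{prod} and~\ref{invariance} we may assume that $\F_X=\F_Y\times\F_Z$. For the first item we may also assume that $h(\F_Z)\geq\frac12h(\F_X)$. Take a ray $y$ on $\F_Y$ and a periodic path $z$ on $\F_Z$. By Lemmas~\ref{prodPaths} and~\ref{bounded}, $(y,z)$ is a wide ray with $b(y,z)\geq h(\F_Z)$.

In the second item $\F_Z$ is finite, so Lemma~\ref{bounded} applies to the second coordinate of every path. If $\F_X$ is aperiodic, so is $\F_Z$. Both claims now follow from Lemma~\ref{prodPaths}.
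\end{proof}

\begin{theorem}\label{crit}
Let $X$ be a half-synchronized subshift such that
\begin{itemize}
\item[(i)] $\inf\{b(x)\mid x\in P(\F_X)\}=0$, and
\item[(ii)] $b(x)<\frac12h(\F_X)$ for every wide ray $x$.
\end{itemize}
If $X$ is conjugate to $Y\times Z$, then $Y$ or $Z$ is finite. If in addition the periods of the periodic points of $X$ have greatest common divisor $1$, then $X$ is direct prime.
\end{theorem}
\begin{proof}
By (ii) and Theorem~\ref{traces} one factor, say $Z$, is sofic. By (i) we get $h(\F_Z)=0$, so $Z$ is finite. A finite transitive subshift is a single orbit, so $|Z|$ divides the period of every periodic point of $X$.
\end{proof}

By Lemma~\ref{thinLemma} a thin subshift satisfies (i) and has no wide rays at all. So Theorem~\ref{crit} contains Theorem~4.5 and Corollary~4.6 of~\cite{Kop23}.

To see that the constants are optimal we use beta-shifts. For $\beta>1$ let $x_\beta$ be the quasi-greedy expansion of $1$, so that $\sum_{n\geq0}x_\beta[n]\beta^{-n-1}=1$. The \emph{beta-shift} $X_\beta$ is defined by forbidding the words $x_\beta[0,n-1]a$ with $n\geq0$ and $a>x_\beta[n]$. It has topological entropy $\log\beta$, and it is sofic exactly when $x_\beta$ is eventually periodic. In the non-sofic case $\F_{X_\beta}$ has vertex set $\N$, one edge labeled $x_\beta[n]$ from $n$ to $n+1$, and $x_\beta[n]$ edges from $n$ to $0$ (see Section~5 of~\cite{Kop23}). Then $X_\beta$ is thin, its graph is aperiodic, and counting first returns to $0$ gives $h(\F_{X_\beta})=\log\beta$.

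\begin{proposition}\label{sharp}
Theorem~\ref{crit} fails if (i) is weakened to $\inf b<\varepsilon$ for any fixed $\varepsilon>0$, or if (ii) is weakened to $b(x)\leq\frac12h(\F_X)$. It fails even for mixing subshifts with a fixed point.
\end{proposition}
\begin{proof}
Let $X_\beta$ be non-sofic, and let $Z$ be a mixing SFT with a fixed point and entropy in $(0,\varepsilon)$. The first coordinate of a ray of $X_\beta\times Z$ is a ray, so at large coordinates only the second one can be varied. Hence no ray is wide, and every ray has $b=h(\F_Z)<\varepsilon$.

Every ray $x$ of $X_\beta\times X_\beta$ has a coordinate that is a ray. Hence $|\Var_x(i,i+n)|\leq|L^n(X_\beta)|$ for large $i$, and $b(x)\leq\log\beta$, which is half the entropy of the graph. If both coordinates are rays, then $b(x)=0$.
\end{proof}

The criterion does apply to graphs with wide rays of positive bigon entropy. For example, attach more than $\beta^2$ loops with new labels to one vertex of $\F_{X_\beta}\times\F_{X_\beta}$. The result is a Fischer graph by Lemma~\ref{recognize}. Geodesics do not use loops, so the rays keep their invariants, while the entropy now exceeds $2\log\beta$. The presented subshift is therefore direct prime.

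An infinite sofic shift never satisfies (i). For such shifts we use Thomsen's \emph{derived shift}~\cite{Tho04}: the set $\partial X$ of points of $X$ that contain no synchronizing word. By compactness it is empty exactly when $X$ is an SFT. A word is synchronizing exactly when all paths on $\F_X$ with that label end at one vertex. So for sofic $X$ the set $\partial X$ consists of the common labels of pairs $x,x'\in P(\F_X)$ with $v_i(x)\neq v_i(x')$ for all $i$.

\begin{lemma}\label{derived}
A conjugacy $F:X\to Y$ maps $\partial X$ onto $\partial Y$. Moreover $\partial(Y\times Z)=(\partial Y\times Z)\cup(Y\times\partial Z)$ for all subshifts $Y$ and $Z$.
\end{lemma}
\begin{proof}
We have $x\notin\partial X$ exactly when there is an $n$ with the following property: if $x',x''\in X$ agree with $x$ on $[-n,n]$, then their \emph{splice} $x'[-\infty,-1]x''[0,\infty]$ is in $X$. This holds for a pair $(y,z)$ exactly when it holds for both coordinates. If $F$ and $F^{-1}$ have radius $r$ and the property holds for $x$ with $n\geq r$, then it holds for $F(x)$ with $n+r$: splice the preimages and apply $F$.
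\end{proof}

\begin{theorem}\label{derivedCrit}
Let $X$ be half-synchronized and assume that the space $\partial X$ has an isolated point. If $X$ is conjugate to $Y\times Z$, then $Y$ or $Z$ is finite. If $X$ also has a fixed point, it is direct prime.
\end{theorem}
\begin{proof}
Let $(y,z)$ be isolated in $\partial(Y\times Z)$, say with $y\in\partial Y$. Then $\{y\}\times Z\subseteq\partial(Y\times Z)$, so $z$ is isolated in $Z$. Periodic points are dense in $Z$, so $z$ is periodic. Its orbit is open and closed, and equals $Z$ by transitivity.
\end{proof}

\section{Unique Factorization}

In this section we find all direct factors of a product of thin subshifts. A \emph{point at infinity} of a thin subshift is an accumulation point of $\sigma^n(\lambda(x))$ as $n\to+\infty$, where $x$ is a ray. Such points always exist by compactness.

\begin{theorem}\label{unique}
Let $X_1,\dots,X_k$ be thin subshifts with aperiodic Fischer graphs, and let $a_i$ be a point at infinity of $X_i$. Let $F:X_1\times\dots\times X_k\to Y\times Z$ be a conjugacy and write $F(a_1,\dots,a_k)=(y_0,z_0)$. Then there is a partition $\{1,\dots,k\}=I\cup J$, with empty parts allowed, such that
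\begin{align*}
F(\{x\mid x_j=a_j\text{ for all }j\in J\})&=Y\times\{z_0\},\\
F(\{x\mid x_i=a_i\text{ for all }i\in I\})&=\{y_0\}\times Z.
\end{align*}
If the $a_i$ are fixed points, then $Y$ is conjugate to $\prod_{i\in I}X_i$ and $Z$ to $\prod_{j\in J}X_j$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{prod} and~\ref{prodConv} the product $X$ is half-synchronized with the aperiodic Fischer graph $\prod_i\F_{X_i}$. Hence $\F_Y$ and $\F_Z$ are aperiodic too. Put $H_i=\{x\in X\mid x_i=a_i\}$. We claim that $F(H_i)$ has the form $Y_i\times Z$ or $Y\times Z_i$.

Choose a ray on $\F_{X_i}$ and a nonprincipal ultrafilter $\U$ along which the shifts of its label converge to $a_i$. Let $\xi\in P(\F_X)$ have this ray as coordinate $i$ and periodic paths as its other coordinates. By Lemmas~\ref{prodPaths}, \ref{bounded} and~\ref{thinLemma}, $\xi$ is a ray and $\Sl_\U(\xi)=H_i$. Then $\hat F(\xi)=(y,z)$ is a ray, so $y$ or $z$ is a ray. Assume that $y$ is; the other case is symmetric.

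Let $z'$ be a periodic path on $\F_Z$. Then $\xi'=\hat F^{-1}(y,z')$ is a ray, and
\[F(H_i)=\Sl_\U(y)\times\Sl_\U(z)\subseteq\Sl_\U(y)\times Z=F(\Sl_\U(\xi')).\]
By Lemma~\ref{prodPaths} some coordinate $j$ of $\xi'$ is a ray. By Lemma~\ref{thinLemma} there is then a point $c\in X_j$ with
\[H_i\subseteq\Sl_\U(\xi')\subseteq\{x\in X\mid x_j=c\}.\]
As $X_j$ is nontrivial, this forces $j=i$ and $c=a_i$. Both inclusions are thus equalities, and $F(H_i)=\Sl_\U(y)\times Z$. This proves the claim.

Let $I$ be the set of indices with $F(H_i)=Y_i\times Z$, and let $J$ be its complement. The sets $H_1,\dots,H_k$ meet in a single point, so
\[\Big(\bigcap_{i\in I}Y_i\Big)\times\Big(\bigcap_{j\in J}Z_j\Big)=\{(y_0,z_0)\},\]
where an empty intersection means the whole factor. Hence $F(\bigcap_{i\in I}H_i)=\{y_0\}\times Z$ and $F(\bigcap_{j\in J}H_j)=Y\times\{z_0\}$. If the $a_i$ are fixed points, these two intersections are subshifts conjugate to $\prod_{j\in J}X_j$ and $\prod_{i\in I}X_i$.
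\end{proof}

\begin{corollary}\label{uniqueCor}
Let $X_1,\dots,X_k$ be thin subshifts with aperiodic Fischer graphs, each having a fixed point at infinity. Every direct factor of $X_1\times\dots\times X_k$ is conjugate to a subproduct. Up to order and conjugacy, $X_1\times\dots\times X_k$ is its only factorization into nontrivial direct prime subshifts.
\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{unique}, and for $k=1$ it shows that each $X_i$ is direct prime. If $Y$ in that theorem is nontrivial and direct prime, then $|I|=1$. Now apply induction to $Z$.
\end{proof}

\section{Direct Factors of Well Known Classes of Subshifts}\label{classes}

We begin with a family of Dyck shifts in which direct primeness can be characterized completely. For $n\geq2$ the \emph{Dyck shift} $D_n$ consists of the sequences of opening brackets $\alpha_1,\dots,\alpha_n$ and closing brackets $\beta_1,\dots,\beta_n$ without mismatched pairs. The vertices of $\F_{D_n}$ are the words over $\{1,\dots,n\}$. There is an edge $\alpha_i$ from $w$ to $wi$, an edge $\beta_i$ from $wi$ to $w$, and a loop $\beta_i$ at the empty word (Section~5 of~\cite{Kop23}).

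Given positive integers $m_1,\dots,m_n$ and $k_1,\dots,k_n$, let $D(m,k)$ be obtained by allowing $m_i$ interchangeable copies of $\alpha_i$ and $k_i$ copies of $\beta_i$. Its follower sets are the preimages of those of $D_n$ under the map that forgets the copy. A sequence witnessing a half-synchronizing word of $D_n$ can be lifted so that it contains every word of $D(m,k)$. So $D(m,k)$ is half-synchronized, and its Fischer graph is $\F_{D_n}$ with each edge replaced by the corresponding number of parallel edges. It is not thin if some $m_i>1$.

\begin{theorem}\label{dyck}
The subshift $D(m,k)$ is direct prime if and only if
\[\gcd(m_1,\dots,m_n,k_1,\dots,k_n)=1.\]
\end{theorem}
\begin{proof}
If $d>1$ divides all these numbers, then $D(m,k)$ is $D(m/d,k/d)\times\Sigma_d^\Z$ up to renaming symbols.

Conversely, assume that the gcd is $1$ and that $D(m,k)$ is conjugate to $Y\times Z$. A geodesic contains no loop and no opening edge followed by a closing edge, so a ray eventually uses only opening edges. All paths of length $|u|$ from $w$ to $wu$ visit the same vertices, so no ray is wide. By Theorem~\ref{traces} we may assume that $Z$ is sofic.

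Consider a path that starts from the empty word at time $0$ and reads copies of $\alpha_i\beta_i\alpha_i^2\beta_i^2\alpha_i^3\beta_i^3\cdots$. Inside a run of equal brackets it can be varied only by changing parallel edges. If $\U$ contains the set of midpoints of the opening runs, the slice is therefore the full shift on the $m_i$ copies of $\alpha_i$. The closing runs give the full shift on $k_i$ symbols. By Theorem~\ref{traces}, $Z$ is a direct factor of all these full shifts. Its number of fixed points thus divides every $m_i$ and $k_i$, and equals $1$.

A direct factor of a full shift has, for some integer $e$, exactly $e^p$ points of period $p$ for all $p$ (Section~7 of~\cite{Lind84}; see also Section~3 of~\cite{Mey17}). Here $e=1$. Periodic points are dense in $Z$, so $Z$ is trivial.
\end{proof}

For nonempty $S\subseteq\N$ the \emph{$S$-gap shift} $X_S$ is the closure of the set of bi-infinite concatenations of words $01^n$ with $n\in S$. The non-sofic cases of the next theorem are due to Kopra~\cite{Kop20,Kop23}. The description of synchronizing words of beta-shifts used in the proof is known, see e.g.~\cite{Joh}.

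\begin{theorem}\label{beta}
Every $S$-gap shift and every beta-shift that is not of finite type is direct prime.
\end{theorem}
\begin{proof}
The word $0$ is synchronizing in $X_S$. If $X_S$ is not an SFT, then $\partial X_S=\{1^\Z\}$, and Theorem~\ref{derivedCrit} applies.

A non-sofic beta-shift is thin and contains $0^\Z$, so let $X_\beta$ be sofic and not an SFT. If the splice of two points agreeing with $x$ on $[-n,n]$ contains a forbidden word, this word covers $[-n-1,n+1]$, and so $x[-n,n]$ occurs in $x_\beta$. Hence all subwords of a point of $\partial X_\beta$ occur in $x_\beta$. Since $x_\beta$ is eventually periodic, $\partial X_\beta$ is finite. It is nonempty, so Theorem~\ref{derivedCrit} applies again.
\end{proof}

In particular, for an integer $n>1$ the shift $X_{n\gamma}$ can be conjugate to $X_n\times X_\gamma$ only if $X_\gamma$ is an SFT. The SFT case was determined in~\cite{Kop20}, so this completes the answer to the question posed there of when such a conjugacy exists.

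\begin{theorem}\label{classesUnique}
The conclusions of Corollary~\ref{uniqueCor} hold for every finite product of Dyck shifts $D_n$, non-sofic $S$-gap shifts with $\gcd\{n+1\mid n\in S\}=1$, and beta-shifts for which $x_\beta$ contains arbitrarily long blocks of zeros.
\end{theorem}
\begin{proof}
Such an $x_\beta$ is not eventually periodic, because it has infinitely many nonzero digits. All the listed subshifts are thin by the proofs of Theorems~5.1--5.3 of~\cite{Kop23}. The Dyck and beta graphs have loops, and the $S$-gap graph has cycles of length $n+1$ for $n\in S$, so all the graphs are aperiodic. The fixed points at infinity are $\alpha_1^\Z$, $1^\Z$ and $0^\Z$.
\end{proof}

The condition on $\beta$ holds for Lebesgue almost every $\beta>1$~\cite{Sch97}.

\section{Obstructions to Stronger Results}

In this section we show that Theorem~\ref{crit} cannot be turned into a characterization of the same kind, and that Corollary~\ref{uniqueCor} needs its fixed points at infinity.

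\begin{theorem}\label{family}
There are mixing synchronized subshifts $X_t$, indexed by $t\in\Sigma_2^\N$, that all have the same unlabeled Fischer graph, such that $X_t$ is direct prime if and only if $t$ contains infinitely many ones. The language and the labeled Fischer graph of $X_t$ are computable from $t$.
\end{theorem}
\begin{proof}
We use the letters $a,b,c,d$ and the digits $0,1$. Put $\mathsf P=\{a,b\}$, $\mathsf Q=\{c,d\}$ and $\mathsf R=\{a,c\}$. List all words over the alphabet $\{\mathsf P,\mathsf Q\}$ computably as $u_0,u_1,\dots$, and define
\[s_t=u_0B_0u_1B_1u_2B_2\cdots,\qquad B_k=\begin{cases}\mathsf P^k&\text{if }t[k]=0,\\ \mathsf R^k&\text{if }t[k]=1.\end{cases}\]
The graph has vertex set $\N$. There are two edges from $n$ to $n+1$, labeled by the two elements of $s_t[n]$, and two edges from $n$ to $0$, labeled by the digits. The words emitted by $n$ determine $s_t[n,\infty]$, and $s_t$ is not eventually periodic. By Lemma~\ref{recognize} this is the Fischer graph of a synchronized subshift $X_t$. It is aperiodic, so $X_t$ is mixing.

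Every word of letters labels a path, and digits can be read at every vertex. So a word is in $L(X_t)$ exactly when it obeys the following rule: if a digit is followed by the letters $e_0\cdots e_n$, then $e_n\in s_t[n]$. This is decidable from $t$.

If $t=0^\infty$, the rule only restricts in which of the three pairs $\mathsf P$, $\mathsf Q$, $\{0,1\}$ each symbol lies. So $X_{0^\infty}$ is the product of a nontrivial subshift and $\Sigma_2^\Z$. Suppose that $t$ has finitely many ones. Exchange $b$ and $c$ at each coordinate $i$ such that the last digit before $i$ is at $i-n-1$ with $s_t[n]=\mathsf R$. Only finitely many $n$ are involved, so this is a sliding block involution. It maps $X_t$ onto $X_{0^\infty}$, and hence $X_t$ is not direct prime.

Now suppose that $t$ has infinitely many ones, and let $F:X_t\to Y\times Z$ be a conjugacy. A ray eventually uses only edges from $n$ to $n+1$, and there it can be varied only by changing parallel edges. No ray is wide, so by Theorem~\ref{traces} we may assume that $Z$ is sofic. Take a ray with $v_n=n$ for $n\geq0$. Ultrafilters concentrated on the midpoints of longer and longer blocks of $\mathsf P$, respectively of $\mathsf R$, give the slices $\{a,b\}^\Z$ and $\{a,c\}^\Z$. Their images have the form $Y'\times Z$ and $Y''\times Z$. The two slices meet in the single point $a^\Z$, so $Z$ is trivial.
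\end{proof}

With labels, a characterization can be obtained by unwinding the definition. A subshift $X$ fails to be direct prime exactly when there are $r\in\N$ and nonconstant maps $f,g$ from $L^{2r+1}(X)$ to a finite set such that
\begin{itemize}
\item $f(w)$ and $g(w)$ together determine the middle symbol of $w$, and
\item for all $n>2r$ and $u,v\in L^n(X)$ there is $w\in L^n(X)$ with $f(w)=f(u)$ and $g(w)=g(v)$, where $f$ and $g$ are applied to all windows.
\end{itemize}
Indeed, these conditions say that the block code $(f,g)$ is injective and maps $X$ onto $f(X)\times g(X)$. Conversely, any conjugacy with a product takes this form after passing to higher block presentations of the factors. The next corollary shows that the alternation of quantifiers here cannot be avoided.

\begin{corollary}\label{complete}
Deciding direct primeness of a half-synchronized subshift, given by algorithms for its language and its labeled Fischer graph, is $\Pi^0_2$-complete. In particular neither direct primeness nor its negation is semidecidable.
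\end{corollary}
\begin{proof}
The characterization above gives the upper bound. Given a Turing machine, let $t[k]=1$ if it enumerates a new element at step $k$. Then $X_t$ is direct prime exactly when the enumerated set is infinite, which is a $\Pi^0_2$-complete property.
\end{proof}

The last two theorems use a construction that glues two copies of an SFT, in the spirit of the almost Markov shifts of~\cite{BK88}. Let $\Omega$ be a subshift whose alphabet contains $K\times\{+,-\}$, and let $W\subseteq K^\Z$ be a one-step SFT with $W\times\{+,-\}^\Z\subseteq\Omega$. For $w\in W$ write $(w,+)$ and $(w,-)$ for the two points with constant sign, and let $W_+$ and $W_-$ be the corresponding copies of $W$. Let $\pi$ be the block code that erases the sign of $\xi[i]$ when $\xi[i-1,i+1]\in L(W_+)\cup L(W_-)$ and changes nothing else. Put $\Omega/W=\pi(\Omega)$.

\begin{lemma}\label{glue}
The map $\pi$ identifies $(w,+)$ with $(w,-)$ for each $w\in W$, and identifies no other points. Moreover $\pi(W_+)\subseteq\partial(\Omega/W)\subseteq\pi(W_+\cup\partial\Omega)$.
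\end{lemma}
\begin{proof}
An erased sign equals the signs of both neighbors. If two points with the same image differ at $i$, their signs at $i$ are erased, so they also differ at $i\pm1$. All their signs are then erased, and the first claim follows.

Let $w\in W$ and $n\in\N$. Give $w$ the sign $+$ exactly on $[-n-1,\infty)$ to get $\xi'$, and the sign $-$ exactly on $(-\infty,n+1]$ to get $\xi''$. Both images agree with $\pi(w,+)$ on $[-n,n]$. Their splice shows $+$ at $-n-1$, shows $-$ at $n+1$, and has only erased signs in between. This is impossible in $\Omega/W$, so $\pi(w,+)\in\partial(\Omega/W)$.

A point $x\notin\pi(W_+\cup\partial\Omega)$ has a unique preimage $\xi$, and $\xi\notin\partial\Omega$. By compactness, all preimages of points close to $x$ are close to $\xi$. They can thus be spliced in $\Omega$, and $\pi$ maps the result to the splice of the images. So $x\notin\partial(\Omega/W)$.
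\end{proof}

By the first claim $\Omega/W$ is a topological quotient of $\Omega$. A conjugacy that matches the identified pairs therefore induces a conjugacy of quotients. We build such conjugacies from two shears and a swap, a device that goes back to Klee~\cite{Klee55}.

\begin{theorem}\label{williams}
From two irreducible SFTs $U$ and $V$ one can compute a transitive sofic shift $X$ that is direct prime if and only if $U$ and $V$ are not conjugate.
\end{theorem}
\begin{proof}
Recode $U$ and $V$ as one-step SFTs over a cyclic group $A=\Z_m$. Let $\tilde U$ be the tower of height $4$ over $U$. It consists of the pairs $(p,\kappa)\in A^\Z\times\Z_4^\Z$ such that $\kappa[i+1]=\kappa[i]+1$, $p$ is constant on each block where $\kappa$ reads $0123$, and these constants form a point of $U$. Define $\tilde V$ likewise. A conjugacy $U\to V$ gives a conjugacy of towers that preserves $\kappa$. Conversely, by transitivity a conjugacy of towers adds a constant to $\kappa$. After composing it with a power of $\sigma$ and restricting to $\kappa[0]=0$, we get a conjugacy $U\to V$.

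Let $C=\{(01)^\Z,(10)^\Z\}$. Let $\Omega$ consist of all $(p,q,\kappa,c,s)$ with $p,q\in A^\Z$, $\kappa\in(\Z_4\cup\{*\})^\Z$, $c\in C$ and $s\in\{+,-\}^\Z$. Let $W$ be the union of
\begin{align*}
W_U&=\{(p,0^\Z,\kappa,c)\mid(p,\kappa)\in\tilde U,\ c\equiv\kappa\bmod2\},\\
W_V&=\{(p,0^\Z,\kappa,c)\mid(p,\kappa)\in\tilde V,\ c\equiv\kappa+1\bmod2\},\\
W_*&=\{(0^\Z,0^\Z,*^\Z,c)\mid c\in C\}.
\end{align*}
These are irreducible one-step SFTs on disjoint sets of symbols. Put $X=\Omega/W$. It is a transitive sofic shift, and by Lemma~\ref{glue} we may identify $\partial X$ with $W$.

Assume that $U$ and $V$ are conjugate. Let $(p,\kappa)\mapsto(f(p,\kappa),\kappa)$ be a conjugacy $\tilde V\to\tilde U$ with inverse $(p,\kappa)\mapsto(g(p,\kappa),\kappa)$, and extend the local rules of $f$ and $g$ arbitrarily to the full shift. Call a coordinate $i$ active if $\kappa[i]\neq*$ and $c[i]\equiv\kappa[i]+1\bmod 2$. Apply in turn the following three automorphisms of $\Omega$, each acting only at active coordinates:
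\begin{equation}\label{shear}
q\mapsto q+f(p,\kappa),\qquad p\mapsto p-g(q,\kappa),\qquad p\leftrightarrow q.
\end{equation}
Their composition does not involve the signs. It fixes $W_U$ and $W_*$ pointwise, and on $W_V$ it sends $(p,0^\Z)$ to $(f(p,\kappa),0^\Z)$. It therefore maps $W$ onto $W_0\times C$, where $W_0$ consists of $(0^\Z,0^\Z,*^\Z)$ and the points $(p,0^\Z,\kappa)$ with $(p,\kappa)\in\tilde U$. Writing $\Omega=\Omega_0\times C$, we see that $X$ is conjugate to $(\Omega_0/W_0)\times C$. So $X$ is not direct prime.

Conversely, let $X$ be conjugate to $Y\times Z$ with both factors nontrivial. The points of $W_*$ are isolated in $\partial X$ and have period $2$. By Theorem~\ref{derivedCrit} one factor is a single orbit, whose length divides $2$, so we may take $Z=C$. The map $\mathrm{id}\times\sigma$ gives an involution $\theta$ of $X$ commuting with the shift. By transitivity the $Z$-coordinate and the track $c$ differ by a constant, so $\theta$ adds $1$ to $c$.

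By Lemma~\ref{derived}, $\theta$ permutes the three components of $W$. It preserves $W_*$, the only one with points of period $2$. If it preserved $W_U$, it would add a constant $e\in\Z_4$ to $\kappa$ there. This constant would be odd, whereas $\theta^2=\mathrm{id}$ gives $2e=0$. Hence $\theta(W_U)=W_V$. The towers are thus conjugate, and so are $U$ and $V$.
\end{proof}

\begin{theorem}\label{nonunique}
There are thin direct prime subshifts $X$, $X'$ and $M$ with aperiodic Fischer graphs such that $X\times M$ is conjugate to $X'\times M$, but $X$ is not conjugate to $X'$.
\end{theorem}
\begin{proof}
By Kim and Roush~\cite{KR99} there are infinite irreducible edge shifts $U$ and $V$ that are shift equivalent but not conjugate. This means that their matrices $B_U,B_V$ satisfy
\[B_UR=RB_V,\quad R'B_U=B_VR',\quad RR'=B_U^\ell,\quad R'R=B_V^\ell\]
for some $\ell\geq1$ and nonnegative integer matrices $R,R'$. Regard the edges as elements of $A=\Z_m$. Fix $S\subseteq\N$ that contains $0$ and $1$ and is not eventually periodic.

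Let $M$ be presented by the following graph. Take an infinite path through the vertices $0,1,2,\dots$ labeled $(1\#^{\ell-1})^\infty$. Add a path labeled $\#^\ell$ from a new vertex $e$ to $0$, and an edge labeled $0$ from $n\ell$ to $e$ for each $n\in S$. Distinct vertices are distinguished by the possible times of the first symbol $0$, because $S$ is not eventually periodic. By Lemmas~\ref{recognize} and~\ref{chain}, $M$ is thin. Its graph has cycles of the coprime lengths $\ell+1$ and $2\ell+1$. Consecutive digits in a point of $M$ are at distance $\ell$ or $\ell+1$.

We adapt the proof that shift equivalence gives conjugate powers (Section~7.5 of~\cite{LM95}). For $k\in\{\ell,\ell+1\}$ put $R_k=R'B_U^{k-\ell}$, so that $RR_k=B_U^k$ and $R_kR=B_V^k$. Fix endpoint-preserving bijections that realize these equalities on paths. Given $p\in U$ and $\mu\in M$, cut $p$ at the digits of $\mu$. Replace the $j$th piece, of length $k$, by an $R$-edge $r_j$ followed by an $R_k$-edge $r'_j$. Then fill the place of that piece with the $B_V$-path of length $k$ corresponding to $r'_jr_{j+1}$. This defines a conjugacy $(p,\mu)\mapsto(f(p,\mu),\mu)$ from $U\times M$ to $V\times M$. Write its inverse as $(p,\mu)\mapsto(g(p,\mu),\mu)$.

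Next take the graph on $\N$ with an edge labeled $1$ from $n$ to $n+1$ for all $n$, and an edge labeled $0$ from $n$ to $0$ for $n\in S$. Add at $0$ one loop for each label $(p,q,s)\in A\times A\times\{+,-\}$, and let $\Omega$ be the presented subshift. Put
\[X=\Omega/(U\times\{0^\Z\}),\qquad X'=\Omega/(V\times\{0^\Z\}).\]
Apply the maps~\eqref{shear}, with $\mu$ in place of $\kappa$, at the coordinates that carry loop labels, reading $p$ and $q$ as $0$ elsewhere. This is an automorphism of $\Omega\times M$ that sends the pairs identified in $X\times M$ onto those identified in $X'\times M$. So these products are conjugate.

Every symbol of $\Omega$ other than $1$ is synchronizing. By Lemma~\ref{glue}, $\partial X$ is a copy of $U$ together with at most one further point, and $\partial X'$ is a copy of $V$ together with at most one further point. By Lemma~\ref{derived}, $X$ and $X'$ are not conjugate.

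It remains to examine $\F_X$; the case of $X'$ is the same. The symbol $0$ is synchronizing in $X$. The words between consecutive symbols $0$ are the words $v1^n$, where $n\in S$ and $v$ lies in the regular language of images of finite blocks of loop labels. So the vertices of $\F_X$ are the distinct sets $\omega(01^n)$ with $n\geq1$, and the finitely many sets $\omega(0v)$ where $v$ is a prefix of a word of that language. Every edge outside the path through the vertices $\omega(01^n)$ ends at $\omega(01)$ or at some $\omega(0v)$. By Lemma~\ref{chain}, $X$ is thin. Its graph is aperiodic because $0\in S$ gives a loop. All three subshifts are direct prime by Theorem~\ref{crit}.
\end{proof}

\section{Conclusions}

We have given a criterion for direct primeness with optimal constants, and described the direct factorizations of products of thin subshifts with aperiodic Fischer graphs. We have also shown that the unlabeled Fischer graph cannot characterize direct primeness, and that the labeled problem is undecidable. For sofic shifts we have only a sufficient criterion and a lower bound on the difficulty, and we do not know whether the reduction in Theorem~\ref{williams} can be reversed.

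\begin{problem}
Is direct primeness of transitive sofic shifts decidable with an oracle for conjugacy of sofic shifts?
\end{problem}

Theorem~\ref{nonunique} shows that unique factorization needs some assumption beyond thinness, but its examples are artificial. For beta-shifts the assumption in Theorem~\ref{classesUnique} may be unnecessary.

\begin{problem}
Does every finite product of non-sofic beta-shifts have a unique factorization into direct prime subshifts?
\end{problem}

After Theorem~\ref{beta}, the following is what remains of the problem on beta-shifts from~\cite{Kop20}.

\begin{problem}
Which beta-shifts of finite type are direct prime?
\end{problem}

\begin{thebibliography}{99}
\bibitem{BK88} M. Boyle and W. Krieger. Almost Markov and shift equivalent sofic systems. In \emph{Dynamical Systems}, Lecture Notes in Math. 1342, 33--93. Springer, 1988.
\bibitem{FF92} D. Fiebig and U.-R. Fiebig. Covers for coded systems. In \emph{Symbolic Dynamics and Its Applications}, Contemp. Math. 135, 139--179. Amer. Math. Soc., 1992.
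\bibitem{Jea26} E. Jeandel. Combinatorial search for strong shift equivalence. arXiv:2609.03567, 2026.
\bibitem{Joh} R. Johansen. Flow equivalence of sofic beta-shifts. arXiv:1504.04966, 2015.
\bibitem{KR99} K. H. Kim and F. W. Roush. The Williams conjecture is false for irreducible subshifts. \emph{Ann. of Math.} 149:545--558, 1999.
\bibitem{Klee55} V. L. Klee. Some topological properties of convex sets. \emph{Trans. Amer. Math. Soc.} 78:30--45, 1955.
\bibitem{Kop20} J. Kopra. Dynamics of cellular automata on beta-shifts and direct topological factorizations. arXiv:2001.09699, 2020.
\bibitem{Kop21} J. Kopra. On the interplay of direct topological factorizations and cellular automata dynamics on beta-shifts. \emph{Internat. J. Found. Comput. Sci.} 32(6):663--683, 2021.
\bibitem{Kop23} J. Kopra. Direct prime subshifts and canonical covers. \emph{Ergodic Theory Dynam. Systems} 43, 2023. Statements are numbered as in arXiv:2105.02529.
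\bibitem{Lind84} D. Lind. The entropies of topological Markov shifts and a related class of algebraic integers. \emph{Ergodic Theory Dynam. Systems} 4:283--300, 1984.
\bibitem{LM95} D. Lind and B. Marcus. \emph{An Introduction to Symbolic Dynamics and Coding}. Cambridge University Press, 1995.
\bibitem{Mey17} T. Meyerovitch. Direct topological factorization for topological flows. \emph{Ergodic Theory Dynam. Systems} 37:837--858, 2017.
\bibitem{Sch97} J. Schmeling. Symbolic dynamics for $\beta$-shifts and self-normal numbers. \emph{Ergodic Theory Dynam. Systems} 17:675--694, 1997.
\bibitem{Tho04} K. Thomsen. On the structure of a sofic shift space. \emph{Trans. Amer. Math. Soc.} 356:3557--3619, 2004.
\end{thebibliography}

\end{document}
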